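\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{cl}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}

\newcommand{\BC}{{\mathbb C}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\ka}{{\mathfrak k}}
\newcommand{\tri}{{\mathfrak{sl}}_2}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\trdeg}{trdeg}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Poisson brackets without integrable systems]
{Symplectic and quadratic Poisson brackets without polynomial integrable systems}
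\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
All varieties are complex. Consider a Poisson bracket on
$\BC[z_1,\dots,z_d]$ whose matrix $(\{z_i,z_j\})$ has generic rank $2r$. A
\emph{polynomial integrable system} is a set of $d-r$ algebraically independent
polynomials that pairwise commute. \emph{Rational} and \emph{algebraic}
integrable systems are defined likewise; by algebraic functions we mean rational
functions on an irreducible generically finite cover. The bracket is
\emph{quadratic} if all $\{z_i,z_j\}$ are quadratic forms. It is
\emph{symplectic} if $\det(\{z_i,z_j\})$ is a non-zero constant; equivalently,
it is inverse to a closed polynomial $2$-form that is non-degenerate at every point.

For linear brackets, polynomial integrable systems always exist. This was
conjectured by Mishchenko and Fomenko and proved by Sadetov \cite{sad}; see also
\cite{bol}. Vinberg and Yakimova \cite{vy} extended the result to invariant
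subvarieties of coadjoint representations of algebraic groups. Bolsinov \cite{bol}
raised the existence problem for polynomial or rational integrable systems on
other algebraic symplectic and Poisson varieties. For polynomial brackets of
higher degree on a vector space, it appears in the problem list of Bolsinov,
Matveev, Miranda, and Tabachnikov. Specifically, Question~5.9 in \cite{bmmt} asks
whether every quadratic bracket has a polynomial integrable system.

We show that the answer is negative for quadratic brackets, and also for
symplectic ones. The symplectic case is our main result. For every $n\ge 3$, we construct
symplectic brackets on $\BC^{2n}$, with real coefficients and of degree at most
four, such that
\begin{itemize}
\item[\sf (i)] \ there are at most $\lceil 2n/3\rceil$ independent commuting
algebraic functions;
\item[\sf (ii)] \ each isotropic algebraic subvariety has dimension at most
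$\lceil 2n/3\rceil$, so that there is not a single Lagrangian subvariety;
\item[\sf (iii)] \ there are global Darboux coordinates consisting of entire
functions.
\end{itemize}
By {\sf (i)}, these brackets have no algebraic Darboux coordinates near any point.
Moreover, continuum many of them remain pairwise inequivalent even if
multi-valued algebraic changes of variables are allowed. We know of no earlier
polynomial symplectic structure on an affine space with property {\sf (i)} or
{\sf (ii)}. Notice that the usual obstruction to algebraic Darboux coordinates,
the cohomology class of the symplectic form, vanishes here. In view of {\sf (iii)},
there is no analytic obstruction either.

The construction attaches Weber equations $q''=(\kappa t^2+\mu)q$ to all
coordinates of a symplectic vector space. We need two facts about these
equations: they have no algebraic logarithmic derivatives, and different equations are
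unrelated. These are proved in Section~\ref{weber}. In Section~\ref{flat}, we
bound the kernel of the symplectic form on an arbitrary subvariety. The
subvariety is replaced with a cone at infinity, which is then studied by the
method of Ax \cite{ax}, in the form developed for principal connections by
Bl\'azquez-Sanz, Casale, Freitag, and Nagloo \cite{bcfn}. The idea of excluding
Lagrangian subvarieties by means of vector fields with few invariant subvarieties
occurs in the work of Bernstein and Lunts \cite{bl} on hypersurfaces in the standard
symplectic space. No results of these papers are assumed.
Properties {\sf (i)}--{\sf (iii)} are deduced in Section~\ref{sympl}. There we also
obtain a maximally superintegrable polynomial Hamiltonian system, on a vector space
with a polynomial symplectic structure, that is not Liouville integrable by polynomials.

Section~\ref{quad} is independent of the rest and more elementary. For every
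dimension $n\ge 3$ and every possible positive rank, it gives a quadratic bracket
with integer coefficients for which any two commuting rational functions are
algebraically dependent. This settles \cite[Question~5.9]{bmmt}.

\section{Preliminaries on Weber's equation}
\label{weber}

\noindent
For a polynomial $a(t)=\kappa t^2+\mu$ with $\kappa\ne 0$, set
$\lambda=\mu/\sqrt{\kappa}$; the choice of the square root will not matter. A
family $a_1,\dots,a_N$ of such polynomials is said to be \emph{admissible} if
the corresponding numbers satisfy the following conditions:
\begin{itemize}
\item[$(\mathsf A_1)$] \ each $\lambda_i$ is irrational;
\item[$(\mathsf A_2)$] \ if $i\ne k$, then $1,\lambda_i,\lambda_k$ are linearly
independent over $\BQ$.
\end{itemize}
We write the equation $q''=a(t)q$ as a system for the column $v=(q,p)^\top$:
\[
 \nabla v:=dv-A(t)v\,dt=0, \qquad A(t)=\begin{pmatrix}0&1\\ a(t)&0\end{pmatrix}.
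\]
Below, $t$ is a non-constant element of a field of functions or formal series. Suppose
that $v\ne 0$ and $\nabla v=\varphi v$ for a $1$-form $\varphi$. Then $q\ne 0$,
since otherwise $p\,dt=0$. A direct computation shows that $u=p/q$ satisfies
\begin{gather}
 du+(u^2-a(t))\,dt=0, \label{ric}\\
 \varphi=dq/q-u\,dt . \label{phi}
\end{gather}
Conversely, if $u$ satisfies the Riccati equation \eqref{ric} and $v=(1,u)^\top$,
then $\nabla v=-(u\,dt)v$.

Let $\cP=\bigcup_{k\ge 1}\BC(\!(z^{1/k})\!)$ be the field of formal Puiseux series.
The \emph{residue} of a form in $\cP\,dz$ is its coefficient of $dz/z$. Thus,
$\res(dg/g)=\ord g\in\BQ$ for any non-zero $g\in\cP$.

\begin{lm}\label{local}
Let $t\in\cP\setminus\BC$.
\begin{itemize}
\item[\sf (i)] \ If $\ord t\ge 0$, then $\res(u\,dt)\in\BQ$ for every solution
$u\in\cP$ of \eqref{ric}.
\item[\sf (ii)] \ If $\ord t=-e<0$, then \eqref{ric} has a solution in $\cP$, and
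every solution satisfies $\res(u\,dt)=e(1\pm\lambda)/2$.
\end{itemize}
\end{lm}

\begin{proof}
If $s\in\cP$ has order $e>0$, then $\cP$ is also the field of Puiseux series in
$s$, and the residue of a form is $e$ times its coefficient of $ds/s$. We write
\eqref{ric} as $u'+u^2=a$, where the prime stands for $d/dt$.

{\sf (i)} Take $s=t-t(0)$, and let $cs^\gamma$ be the lowest term of $u$. If
$\gamma<-1$, then the lowest term of $u^2$ cannot cancel. If $\gamma=-1$, then
$c^2-c=0$. Hence the coefficient of $ds/s$ in $u\,dt$ is $0$ or $1$.

{\sf (ii)} Take $s=1/t$. Comparison of the highest powers of $t$ gives $u=ct+w$,
where $c^2=\kappa$ and $\deg_t w<1$. The equation becomes
\[
 2ct\,w=\mu-c-w'-w^2 .
\]
If $w\ne0$, then $w'$ and $w^2$ have smaller degree than $tw$. Therefore the
coefficient of $t^{-1}$ in $w$ equals $(\mu-c)/2c=(\pm\lambda-1)/2$. This gives the
residue, since $dt/t=-ds/s$. The same equation determines recursively a solution
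$w\in t^{-1}\BC[[t^{-1}]]$.
\end{proof}

\begin{cl}\label{noalg}
If $\lambda$ is irrational, then no solution of \eqref{ric} is algebraic over $\BC(t)$.
\end{cl}

\begin{proof}
Let $u$ be a holomorphic branch of an algebraic solution. Then $q=\exp\int u\,dt$
satisfies $q''=aq$ and thereby extends to an entire function. Hence $u=q'/q$ is
single-valued and algebraic, i.e., rational. By Lemma~\ref{local}, the residues of
$u\,dt$ are rational at all finite points, while the residue at infinity is
irrational. This contradicts the residue theorem.
\end{proof}

Given a non-constant function $t_i$, let $\nabla_i=d-A_i(t_i)\,dt_i$ be the
connection associated with $a_i$. The next assertion is a version of the
Goursat--Kolchin--Ribet criterion, cf.~\cite[\S\,1.8]{katz}.

\begin{lm}\label{goursat}
Let $(a_i)_{i\in J}$ be a finite admissible family and $F$ the function field of an
irreducible curve. For each $i\in J$, take $t_i\in F\setminus\BC$ and
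$M_i\in SL_2(F)$, and set $\eta_i=M_i^{-1}\nabla_iM_i$. If the $1$-form
$\eta=(\eta_i)_{i\in J}$ takes values in a Lie subalgebra
$\ka\subset\tri(\BC)^J$, then $\ka=\tri(\BC)^J$.
\end{lm}

\begin{proof}
For any column $f$, we have
\begin{equation}\label{gauge}
 \nabla_i(M_if)=M_i(df+\eta_if).
\end{equation}

$1^o$. Suppose the $i$-th projection of $\ka$ is not onto. Its image is then
solvable and has a common eigenvector $f\in\BC^2$. By \eqref{gauge}, the column
$v=M_if$ satisfies $\nabla_iv=\varphi v$ for some $\varphi$. This yields a solution of
\eqref{ric} in $F$. As $F$ is finite over $\BC(t_i)$, Corollary~\ref{noalg} forbids
this. Thus, all projections of $\ka$ are onto.

$2^o$. It follows that the radical of $\ka$ projects to zero in each factor, so
that $\ka$ is semisimple. Each projection is an isomorphism on one simple ideal of
$\ka$ and vanishes on the others. Assume that $\ka\ne\tri(\BC)^J$. Then two
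different indices $i,k$ correspond to the same ideal. Since all automorphisms of
$\tri$ are inner, $\eta_k=g\eta_ig^{-1}$ for some $g\in SL_2(\BC)$. By
\eqref{gauge}, the matrix $R=M_kgM_i^{-1}$ satisfies
$\nabla_k\circ R=R\circ\nabla_i$.

$3^o$. Embed $F$ in $\cP$ by expanding at a pole of $t_i$. Let $u\in\cP$ be a
solution of the $i$-th Riccati equation, provided by Lemma~\ref{local}{\sf (ii)}.
Then $v=R(1,u)^\top$ satisfies $\nabla_kv=-(u\,dt_i)v$. According to \eqref{phi},
there is a solution $\tilde u\in\cP$ of the $k$-th Riccati equation such that
\[
 \res(u\,dt_i)-\res(\tilde u\,dt_k)\in\BQ .
\]
By Lemma~\ref{local}, the first residue is a non-zero rational multiple of
$1\pm\lambda_i$, and the second one lies in $\BQ+\BQ\lambda_k$. This contradicts
$(\mathsf A_2)$.
\end{proof}

\section{On subvarieties of some flat symplectic bundles}
\label{flat}

\noindent
Let $\omega$ be a regular $2$-form on a smooth variety and $Z$ an irreducible
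subvariety. We write $\delta(Z,\omega)$ for the dimension of the kernel of
$\omega|_{T_zZ}$ at a general point $z\in Z$. This is also the minimum of these
dimensions over all smooth points. The subvariety $Z$ is \emph{isotropic} if
$\delta(Z,\omega)=\dim Z$.

Fix an admissible family $a_1,\dots,a_N$, a positive integer $m\le N$, and a
\emph{surjective} map $\rho:\{1,\dots,N\}\to\{1,\dots,m\}$. Consider the affine space
\[
 X=\BC^m\times(\BC^2)^N
\]
with coordinates $x=(x_1,\dots,x_m)$ and $v=(v_1,\dots,v_N)$, where
$v_i=(q_i,p_i)^\top$. Set $t_i=x_{\rho(i)}$ and
\begin{equation}\label{sigma}
 \sigma=\sum_{i=1}^N\bigl(dp_i-a_i(t_i)q_i\,dt_i\bigr)\wedge\bigl(dq_i-p_i\,dt_i\bigr).
\end{equation}
At each point $z$, the form $\sigma$ is the pull-back of the standard symplectic
form under the linear map
\[
 \nabla v=(\nabla_1v_1,\dots,\nabla_Nv_N):\ T_zX\to(\BC^2)^N .
\]
Furthermore, $\sigma=d\theta$, where
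\[
 \theta=\frac12\sum_{i=1}^N\Bigl(p_i\,dq_i-q_i\,dp_i-\bigl(p_i^2-a_i(t_i)q_i^2\bigr)\,dt_i\Bigr).
\]
Observe that the substitution $v\mapsto fv$ multiplies $\theta$ by $f^2$ for any
function $f$, because the terms containing $df$ cancel.

\begin{thm}\label{main}
Let $\beta$ be any polynomial $2$-form in the variables $x_1,\dots,x_m$. Then
$\delta(Y,\beta+\sigma)\le N$ for every irreducible subvariety $Y\subset X$.
\end{thm}

We first treat the case $\beta=0$.

\begin{prop}\label{beta0}
$\delta(Z,\sigma)\le N$ for every irreducible subvariety $Z\subset X$.
\end{prop}

\begin{proof}
The kernel of $\sigma|_Z$ consists of a horizontal part and a part coming from
$(\BC^2)^N$. We are going to show that each factor $\BC^2$ accounts for at most
one dimension in total.

$1^o$. Let $I$ be the set of all $i$ such that $v_i$ is not identically zero on
$Z$. Put
\[
 \cD_z=\{\xi\in T_zZ\mid (\nabla v)(\xi)=0\},\qquad
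 U_z=(\nabla v)(T_zZ)\subset(\BC^2)^I .
\]
Replacing $Z$ with an open subset, we may assume that $Z$ is smooth and affine and
that the spaces $\cD_z$ form a subbundle $\cD\subset TZ$. Let $\rad U_z$ denote the
kernel of the symplectic form restricted to $U_z$. Then
\begin{equation}\label{sum}
 \delta(Z,\sigma)\le\dim\cD_z+\dim\rad U_z\qquad\text{for every } z\in Z.
\end{equation}
Write $I=I_0\sqcup J$, where $I_0$ consists of all $i\in I$ such that $dt_i$
vanishes identically on $\cD$. A vector $\xi\in\cD_z$ is determined by the numbers
$dx_j(\xi)$. Since $\rho$ is onto, it is determined by the numbers $dt_i(\xi)$ with
$i\notin I_0$. Hence
\[
 \dim\cD_z\le N-\#I_0 .
\]
It now suffices to find one point $z\in Z$ such that
\begin{equation}\label{goal}
 U_z\supset(\BC^2)^J .
\end{equation}
Indeed, $\rad U_z$ is then an isotropic subspace of $(\BC^2)^{I_0}$. Its dimension is
at most $\#I_0$, and \eqref{sum} gives the assertion. We may assume that
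$J\ne\varnothing$.

$2^o$. Shrinking $Z$ again, choose a section $D$ of $\cD$ such that the functions
$Dt_i$, $i\in J$, vanish nowhere. By the definition of $\cD$,
\[
 Dv_i=(Dt_i)A_iv_i\qquad\text{for all } i .
\]
We may also assume that, for each $i\in J$, there is a regular column $w_i$ with
$\det(v_i,w_i)=1$. Applying $D$ to this equality and using that $A_i$ is traceless,
we obtain $Dw_i-(Dt_i)A_iw_i=h_iv_i$ for a regular function $h_i$.

Let $\hat Z=Z\times\BC^J$, with additional coordinates $s_i$. Lift $D$ to $\hat Z$
by setting $Ds_i=-h_i$. Then the matrices $M_i=(v_i,\,w_i+s_iv_i)$ have determinant
$1$ and satisfy $DM_i=(Dt_i)A_iM_i$. Consider the $\tri(\BC)^J$-valued $1$-form
$\eta=(M_i^{-1}\nabla_iM_i)_{i\in J}$ on $\hat Z$. Each $\nabla_i$ is flat, being
induced from a line. Therefore
\begin{equation}\label{mc}
 \eta(D)=0,\qquad d\eta(\xi,\xi')=-[\eta(\xi),\eta(\xi')]
\end{equation}
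for all tangent vectors $\xi,\xi'$. By Cartan's formula, the local flow of $D$
preserves $\eta$.

$3^o$. Among all non-empty smooth irreducible locally closed subvarieties of
$\hat Z$ to which $D$ is tangent, choose one of minimal dimension, say $W$. Every
rational function on $W$ annihilated by $D$ is constant. Otherwise, a component of
its general level set would contradict the minimality. This has two consequences.

First, if $i\in I_0$, then $Dt_i=0$ and $Dv_i=0$. Hence $t_i$ and $v_i$ are constant
on $W$. As $v_i=0$ for $i\notin I$, we get
\begin{equation}\label{others}
 \nabla_iv_i|_W=0\qquad\text{for all } i\notin J .
\end{equation}
Second, replace $W$ with the open subset on which $\eta:T_wW\to\tri(\BC)^J$ has
maximal rank. Then $w\mapsto\eta(T_wW)$ is a morphism from $W$ to a Grassmannian.
It is invariant under the local flow of $D$, hence constant. Denote its value by
$\ka$. The forms $\eta|_W$ and $d\eta|_W$ take values in $\ka$, so \eqref{mc} shows
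that $\ka$ is a Lie subalgebra.

$4^o$. Take an irreducible algebraic curve in $W$ that is tangent to $D$ at one of
its smooth points. All functions $t_i$, $i\in J$, are non-constant on it. By
Lemma~\ref{goursat}, $\ka=\tri(\BC)^J$. Now, $\nabla_iv_i$ is the first column of
$M_i\eta_i$. It follows that the map
\[
 (\nabla_iv_i)_{i\in J}:\ T_wW\to(\BC^2)^J
\]
is onto for every $w\in W$. Together with \eqref{others}, this proves \eqref{goal}
at the image of $w$ in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $Y$ is closed and $d:=\dim Y>N$. Let $2(l-1)$ be the generic
rank of $\beta+\sigma$ on $Y$, so that $(\beta+\sigma)^l|_Y=0$. By
Proposition~\ref{beta0}, it is enough to construct an irreducible subvariety
$Z\subset X$ with $\dim Z=d$ and $\sigma^l|_Z=0$.

$1^o$. Since $d>m$, the non-empty fibres of the projection $Y\to\BC^m$ are affine
varieties of positive dimension. Hence the closure $\bar Y$ of $Y$ in
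$\BC^m\times\BP^{2N}$ meets the divisor at infinity, $\BC^m\times\BP^{2N-1}$. Choose
a prime divisor $E$ over this intersection in the normalisation of $\bar Y$.

We work in a smooth affine open subset of the normalisation on which $E$ is smooth,
non-empty, and defined by one equation $z=0$. If this subset is sufficiently
small, then $v=z^{-e}v'$, where $e>0$ and $v'$ is regular and nowhere zero. The
functions $x_j$ are regular, too. As the normalisation is finite, the map
\[
 (x,[v']):\ E\to\BC^m\times\BP^{2N-1}
\]
has finite fibres. Let $Z$ be the closure of the image of
\[
 \psi:E\times\BC^*\to X,\qquad (y,s)\mapsto\bigl(x(y),\,s\,v'(y)\bigr).
\]
Then $Z$ is irreducible and $\dim Z=d$.

$2^o$. Let $\theta'$ be the regular $1$-form obtained by substituting $v'$ for $v$
in $\theta$. On $Y$, we have $\theta=z^{-2e}\theta'$ and
\[
 z^{2e}(\beta+\sigma)=\gamma-2e\,\frac{dz}{z}\wedge\theta',
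 \qquad\text{where}\quad \gamma=d\theta'+z^{2e}\beta .
\]
Raising this to the $l$-th power and multiplying by $z$, we obtain
\[
 2el\;dz\wedge\theta'\wedge\gamma^{l-1}=z\,\gamma^l .
\]
The form $\gamma$ is regular, so the right-hand side vanishes at all points of
$E$. Consequently, the restriction of $\theta'\wedge(d\theta')^{l-1}$ to $E$ is zero.

$3^o$. Since $\psi^*\theta=s^2\,\theta'|_E$, we have
\[
 \psi^*\bigl(\theta\wedge\sigma^{l-1}\bigr)
 =s^{2l}\,\bigl(\theta'\wedge(d\theta')^{l-1}\bigr)\big|_E=0 .
\]
Differentiating, we get $\psi^*\sigma^l=0$. Hence $\sigma^l|_Z=0$, as required.
\end{proof}

\noindent
{\bf Remark.} The bound is attained on the isotropic subspace
$\{x=0,\ p_1=\dots=p_N=0\}$.

\section{Symplectic structures without Lagrangian subvarieties}
\label{sympl}

\noindent
Fix $n\ge 3$ and apply the above construction with
\[
 r=\lfloor n/3\rfloor,\qquad m=2r,\qquad N=n-r=\lceil 2n/3\rceil .
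\]
Here $2\le m\le N<n$ and $X=\BC^{2n}$. Fix a surjection $\rho$. For an admissible
family $\mathbf a=(a_1,\dots,a_N)$, set
\[
 \omega_{\mathbf a}=\sum_{k=1}^r dx_{2k-1}\wedge dx_{2k}+\sigma .
\]

\begin{thm}\label{main-sympl}
The form $\omega_{\mathbf a}$ defines a symplectic polynomial bracket on
$\BC^{2n}$. Furthermore,
\begin{itemize}
\item[\sf (i)] \ any set of algebraically independent commuting algebraic
functions has at most $\lceil 2n/3\rceil$ elements. In particular, there is no
polynomial, rational, or algebraic integrable system;
\item[\sf (ii)] \ any isotropic subvariety has dimension at most $\lceil 2n/3\rceil$;
\item[\sf (iii)] \ a holomorphic automorphism of\/ $\BC^{2n}$ takes
$\omega_{\mathbf a}$ to the standard symplectic form. If all $a_i$ are real, then
this automorphism preserves $\BR^{2n}$.
\end{itemize}
\end{thm}

\begin{proof}
The form $\omega_{\mathbf a}$ is closed. The $dx_j$ and the $2N$ one-forms occurring
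in \eqref{sigma} make up a coframe on the whole of $X$. The dual frame consists of
$\partial_{q_i}$, $\partial_{p_i}$, and
\[
 \xi_j=\partial_{x_j}+\sum_{\rho(i)=j}\bigl(p_i\,\partial_{q_i}+a_i(x_j)q_i\,\partial_{p_i}\bigr).
\]
Hence $\omega_{\mathbf a}$ is everywhere non-degenerate, and its inverse is, up to
the usual choice of sign, the polynomial bivector
\begin{equation}\label{bivector}
 \sum_{k=1}^r\xi_{2k-1}\wedge\xi_{2k}+\sum_{i=1}^N\partial_{p_i}\wedge\partial_{q_i}.
\end{equation}

Let $f_1,\dots,f_k$ be independent commuting algebraic functions. They define a
submersion $V\to\BC^k$ on a variety $V$ that is \'etale over $X$. Their Hamiltonian
vector fields are linearly independent, tangent to the fibres, and skew-orthogonal
to them. If $Y\subset X$ is the closure of the image of a component of a
fibre, then $\delta(Y,\omega_{\mathbf a})\ge k$. Thus, both {\sf (i)} and {\sf (ii)}
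follow from Theorem~\ref{main}.

Let $\Phi_i(t)$ be the solution of $\Phi_i'=A_i\Phi_i$ with $\Phi_i(0)=1$. It is an
entire function with values in $SL_2(\BC)$, and it is real on $\BR$ whenever $a_i$
is real. The substitution $v_i=\Phi_i(t_i)\tilde v_i$ gives
$\nabla_iv_i=\Phi_i\,d\tilde v_i$. Therefore
$\sigma=\sum d\tilde p_i\wedge d\tilde q_i$, which proves {\sf (iii)}.
\end{proof}

\begin{ex}\label{six}
The polynomials $2t^2+1$ and $3t^2+1$ form an admissible family. Hence the following
symplectic form on $\BC^6$, which has integer coefficients, admits no Lagrangian subvarieties:
\[
 dx\wedge dy+\bigl(dp-(2x^2+1)q\,dx\bigr)\wedge(dq-p\,dx)
 +\bigl(dP-(3y^2+1)Q\,dy\bigr)\wedge(dQ-P\,dy).
\]
Here $x$ and $q$ commute, but no three independent algebraic functions do.
\end{ex}

\begin{ex}\label{quartic}
Take $a_i=t^2+\lambda_i$, where the $\lambda_i$ are real and
$1,\lambda_1,\dots,\lambda_N$ are linearly independent over $\BQ$. Use the coordinate
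$y_i=p_i-t_iq_i$ in place of $p_i$. Then
$\partial_{p_i}\wedge\partial_{q_i}$ becomes $\partial_{y_i}\wedge\partial_{q_i}$, and
\[
 \xi_j=\partial_{x_j}+\sum_{\rho(i)=j}\Bigl((x_jq_i+y_i)\,\partial_{q_i}
 +\bigl((\lambda_i-1)q_i-x_jy_i\bigr)\,\partial_{y_i}\Bigr).
\]
By \eqref{bivector}, the brackets of the coordinates have degree at most four.
\end{ex}

Say that two symplectic varieties $(X,\omega)$ and $(X',\omega')$ are
\emph{isogenous} if there is a non-empty variety $V$ with \'etale maps to $X$ and $X'$
such that the pull-backs of $\omega$ and $\omega'$ coincide. This holds, for
instance, if they are birationally symplectomorphic. By
Theorem~\ref{main-sympl}{\sf (i)}, no $\omega_{\mathbf a}$ is isogenous to the standard
form. In other words, the Darboux theorem fails for $\omega_{\mathbf a}$ in the \'etale
topology at every point.

\begin{thm}\label{moduli}
If the union of two families $\mathbf a$ and $\mathbf a'$, regarded as a family of
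$2N$ polynomials, is admissible, then $\omega_{\mathbf a}$ and
$\omega_{\mathbf a'}$ are not isogenous. Hence, for each $n\ge 3$, there are continuum
many pairwise non-isogenous symplectic brackets of degree at most four on $\BC^{2n}$.
\end{thm}

\begin{proof}
An isogeny would give a $2n$-dimensional subvariety of $X\times X$ that is isotropic for
$\omega_{\mathbf a}\oplus(-\omega_{\mathbf a'})$. The substitution
$v\mapsto\sqrt{-1}\,v$ in the second factor changes the sign of its form $\sigma$.
After this substitution, Theorem~\ref{main} applies with $(2m,2N)$ in place of $(m,N)$.
It gives $2n\le 2N$, which is false.

For the last assertion, take continuum many real numbers that, together with $1$, are
linearly independent over $\BQ$. Split them into $N$-tuples and use
Example~\ref{quartic}.
\end{proof}

In a broader form, the Mishchenko--Fomenko conjecture predicts that a non-commutatively
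integrable Hamiltonian system is Liouville integrable by integrals of the same
functional class, see \cite{mf,bj}. Bolsinov and Jovanovi\'c \cite{bj} proved this for
smooth functions. For polynomial functions on a vector space with a polynomial
symplectic structure, it is false.

\begin{cl}\label{super}
Let $\mathbf a$ be real. Equip $\BR^{2n+2}$ with the form
$\omega_{\mathbf a}+dp_0\wedge dq_0$, and set $H=(p_0^2+q_0^2)/2$. All trajectories of
$H$ are periodic, and $H$ has $2n+1$ independent polynomial integrals. However, there
do not exist $n+1$ independent commuting polynomial, or even algebraic, functions.
\end{cl}

\begin{proof}
The flow rotates the last plane, and the integrals are $H$ and the coordinates on
$\BR^{2n}$. After complexification, $n+1$ independent commuting functions would yield an
irreducible isotropic subvariety $Y\subset X\times\BC^2$ of dimension $n+1$. The
factor $\BC^2$ is not isotropic. Therefore, after a linear symplectic change of
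$(q_0,p_0)$, the vector $\partial_{p_0}$ is not tangent to $Y$ at a general point.

Let $Y'$ be the component, through such a point, of a level set of $q_0|_Y$. Then
$\dim Y'\ge n$, and the projection $Y'\to X$ is generically finite onto its image.
The closure of this image is isotropic, because $dq_0|_{Y'}=0$. This contradicts
Theorem~\ref{main-sympl}{\sf (ii)}.
\end{proof}

\noindent
{\bf Remarks.}
1. The non-standard symplectic form is essential in Corollary~\ref{super}. We make no
claim about the Mishchenko--Fomenko conjecture for the constant bracket, or for geodesic
flows on homogeneous spaces.

2. Every symplectic bracket on $\BC^2$ is trivially integrable. Thus, dimension four is
the only one in which the existence problem for symplectic brackets is left open here.

\section{Constructing quadratic brackets without commuting functions}
\label{quad}

\noindent
A skew-symmetric bilinear form $c$ on $\BC^n$ defines a \emph{diagonal} quadratic bracket
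on $\BC(y_1,\dots,y_n)$ by the rule
\[
 \{y^b,y^{b'}\}=c(b,b')\,y^{b+b'},\qquad b,b'\in\BZ^n .
\]
We use the familiar passage to leading terms, which goes back in this subject to
Ziglin \cite{zig}. For its use with diagonal brackets, see \cite{mo}; the analogous role of
isotropic sublattices for quantum tori is studied in \cite{mp}.

\begin{lm}\label{leading}
The maximal number of algebraically independent commuting rational functions for a diagonal
bracket equals the maximal dimension of a $c$-isotropic subspace of\/ $\BQ^n$.
\end{lm}

\begin{proof}
An integral basis of an isotropic subspace gives independent commuting monomials.

Conversely, order $\BZ^n$ lexicographically. Let $\nu(f)$ be the smallest exponent of a
non-zero polynomial $f$, and extend $\nu$ to a valuation of $\BC(y)$. Expanding non-zero
$f,g\in\BC(y)$ in iterated Laurent series, one sees that the coefficient of
$y^{\nu(f)+\nu(g)}$ in $\{f,g\}$ is a non-zero multiple of $c(\nu(f),\nu(g))$.

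Let $K$ be the field generated by $k$ independent commuting functions. The bracket vanishes
on $K$, so the subspace $L\subset\BQ^n$ spanned by $\nu(K^*)$ is isotropic. Choose
$n-\dim L$ monomials whose exponents are linearly independent modulo $L$. These monomials
are algebraically independent over $K$, since the terms of a non-trivial relation would have pairwise
different values of $\nu$. Hence $n-\dim L\le\trdeg_K\BC(y)=n-k$.
\end{proof}

To obtain integer coefficients and any prescribed rank, we twist a diagonal bracket by a
Galois group. Let $n\ge 3$, and let $B$ be an integral $n\times n$ matrix with non-zero trace
whose characteristic polynomial has Galois group $S_n$ over $\BQ$. One can take the
companion matrix of $t^n+t^{n-1}-1$, since the inverses of its eigenvalues are the roots of
$t^n-t-1$, and the latter polynomial has Galois group $S_n$ \cite{osada}.

Let $\zeta_j$ be the linear vector field $z\mapsto B^jz$ on $\BC^n$. These vector fields
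commute. Therefore, for $1\le r\le n/2$, the formula
\begin{equation}\label{bracket}
 \{f,g\}=\sum_{k=1}^r\bigl(\zeta_{2k-1}(f)\,\zeta_{2k}(g)-\zeta_{2k}(f)\,\zeta_{2k-1}(g)\bigr)
\end{equation}
defines a quadratic Poisson bracket with integer coefficients.

\begin{thm}\label{main-quad}
The bracket \eqref{bracket} has rank $2r$, and any two rational functions commuting with
respect to it are algebraically dependent. In particular, it has no polynomial or rational
integrable system, over $\BR$ or over $\BC$.
\end{thm}

\begin{proof}
$1^o$. The eigenvalues $\alpha_1,\dots,\alpha_n$ of $B$ are distinct and non-zero. In
coordinates diagonalising $B$, the bracket is diagonal, with
\[
 c=\sum_{k=1}^r s_{2k-1}\wedge s_{2k},\qquad\text{where}\quad
 s_j(b)=\sum_{i=1}^n b_i\alpha_i^j .
\]
Any $n$ consecutive linear forms $s_j$ are independent, by the Vandermonde determinant.
Hence the rank equals $2r$.

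$2^o$. Regard $c$ as a $\BQ$-linear map $\bigwedge^2\BQ^n\to\BQ(\alpha_1,\dots,\alpha_n)$.
It is $S_n$-equivariant, where $S_n$ permutes the coordinates on the left and acts as the
Galois group on the right. Set $\mathbf 1=(1,\dots,1)$ and
$V=\{b\in\BQ^n\mid s_0(b)=0\}$. Then
\[
 \textstyle\bigwedge^2\BQ^n=(\mathbf 1\wedge V)\oplus\bigwedge^2V .
\]
The two summands are the non-isomorphic simple modules associated with the partitions
$(n-1,1)$ and $(n-2,1,1)$.

Since $s_1(\mathbf 1)$ is the trace of $B$, the linear form $c(\mathbf 1,\cdot)$ is
non-zero. Thus, $c$ does not vanish on the first summand. If it vanished on the second
one, then we would have $c=s_0\wedge\ell$ for a linear form $\ell$ on $\BC^n$. This would force
$r=1$ and $s_0\in\langle s_1,s_2\rangle$, which is impossible for $n\ge 3$. Hence $c$ is
injective on $\bigwedge^2\BQ^n$.

$3^o$. It follows that $\BQ^n$ contains no isotropic planes. By Lemma~\ref{leading}, there
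is no pair of independent commuting rational functions. On the other hand, an integrable
system must consist of $n-r\ge 2$ functions.
\end{proof}

\begin{ex}
For $n=3$ and $B(z_1,z_2,z_3)=(z_2,z_3,z_1-z_3)$, formula \eqref{bracket} gives
\begin{align*}
 \{z_1,z_2\}&=z_1z_2-z_2z_3-z_3^2,\\
 \{z_1,z_3\}&=z_2^2+z_2z_3+z_3^2-z_1z_2-z_1z_3,\\
 \{z_2,z_3\}&=z_1z_3+z_2z_3-z_1^2 .
\end{align*}
The dimension cannot be lowered, since every bracket in at most two variables has a
polynomial integrable system.
\end{ex}

\end{document}
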